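\documentclass{article}
\usepackage{amsmath,amssymb}
\def\Lb{\bar\Lambda}
\def\eps{\varepsilon}
\def\E{\mathrm{E}}

\begin{document}

\title{Two-Sided Bounds on the Isgur-Wise Form Factors\\
for Heavy Meson Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I derive model-independent upper and lower limits on the form factors $\xi$,
$\tau_{1/2}$ and $\tau_{3/2}$ in the heavy quark limit, with hard gluon
corrections neglected. The main tool is a new energy-weighted sum rule for
radial excitations. It confines the curvature $\sigma^2$ of $\xi$, so far
bounded by sum rules only from below, to
$0\le 5\sigma^2-4\rho^2-3\rho^4\le 2\rho^2(\Lb-\eps_T)/\eps_R$. Here $\rho^2$
is the slope, $\Lb=M_B-m_b$, and $\eps_T$, $\eps_R$ are the $\frac32^+$ and
radial excitation energies. For typical energies the slope then fixes $\xi$
to about $\pm1\%$ up to $w=1.5$. I also bound all higher derivatives from
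above, show that saturation of Voloshin's bound forces a pole form on all
three functions, and obtain $\rho^2_\Lambda\ge1/4$ for heavy baryons. A
solvable model attains the curvature bound for every allowed slope.
\end{abstract}

\section{The Framework}

For infinitely heavy quarks the decays $B\to D^{(*)}\ell\nu$ and
$B\to D^{**}\ell\nu$ depend on three functions $\xi$, $\tau_{1/2}$,
$\tau_{3/2}$ of $w=v\cdot v'$. Deandrea and collaborators \cite{cqm} computed
them from the quark loops of a constituent quark-meson lagrangian, and checked
the outcome against the Bjorken sum rule \cite{bj}. Their results depend on a
cut-off prescription. Here I ask how far the same functions are determined
without any model.

Put $\rho^2=-\xi'(1)$ and $\sigma^2=\xi''(1)$. After \cite{cqm}, Uraltsev
\cite{ur} and Le Yaouanc, Oliver and Raynal \cite{lor1,lor2} proved,
respectively,
\begin{equation}
\rho^2\ge\tfrac34,\qquad \sigma^2\ge\tfrac15\rho^2(4+3\rho^2).
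\label{known}
\end{equation}
All sum rules of this type are summarized by an integral representation of
$\xi$ \cite{lorentz}. It bounds every $|d^n\xi/dw^n|$ at $w=1$ from below, but
none from above. In particular the excess of $\sigma^2$ over (\ref{known}),
which controls the production of radial excitations, has been taken from
models or from finite-mass data \cite{radial}. Dispersive constraints
\cite{cln} do not fill this gap, since they concern finite masses and give no
universal bound on $\xi$ \cite{flw}.

The only upper bound on a derivative that I know of in this limit is
Voloshin's bound on the slope \cite{vol}, which comes from an energy-weighted
sum over $P$ waves. Jugeau et al.\ \cite{jlor} extended such sums to non-zero
recoil in one of the two transitions, where again only $P$ waves contribute.
That is the closest earlier work. The new information below comes from letting
both transitions recoil.

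As in \cite{cqm,lorentz,jlor}, I neglect $1/m_Q$ and hard gluon corrections,
and I take the form factors to be smooth at $w=1$.

\subsection{Sum rules for the light cloud}\label{sec:sr}

The heavy quark spin factors out of all matrix elements. Let $|v\rangle$ be
the light cloud of the ground state, with $j^P=\frac12^-$, velocity $v$ and
rest energy $\Lb>0$. Let $|n\rangle$ be a complete set of clouds with velocity
$u=(1,\vec0)$ and energies $\Lb+\eps_n$, $\eps_n\ge0$. Sums over $n$ include
any continuum. Define the $2\times2$ spin matrices
\begin{equation}
G_k(v',v)=\sum_n\eps_n^k\,\langle v'|n\rangle\langle n|v\rangle,
\qquad k=0,1 .
\end{equation}
With Dirac spinors $U=U(v)$, $U'=U(v')$ normalized to $\bar UU=1$, and with
$V^\mu=(v+v')^\mu/(w+1)$, one has
\begin{align}
G_0&=\xi(w)\,\bar U'U, \label{G0}\\
G_1&=\bar U'\left[\Lb\,\xi(w)\,(V^0-1)-\xi_3(w)\,(\gamma^0-V^0)\right]U .
\label{G1}
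\end{align}

Eq.~(\ref{G0}) is completeness. Eq.~(\ref{G1}) is the non-forward form of
Voloshin's sum rule, and I recall its origin. Translation invariance and the
equation of motion $iu\cdot D\,h_u=0$ give
\[
\langle n|\bar h_u\Gamma(\Lb v^0-iD^0)h_v|B(v)\rangle
=(\Lb+\eps_n)\langle n|\bar h_u\Gamma h_v|B(v)\rangle .
\]
By completeness, $G_1+\Lb G_0$ is therefore the $\mu=0$ component of the cloud
factor of
$\langle B(v')|\bar h_{v'}\Gamma(\Lb v^\mu-iD^\mu)h_v|B(v)\rangle$.
Covariance and parity restrict this factor to
\[
\bar U'\left[A\,(v+v')^\mu+B\,(v-v')^\mu-\xi_3\gamma^\mu\right]U .
\]
By the equations of motion its contractions with $v$ and with $v'$ both equal
$\Lb\xi\,\bar U'U$. Hence $B=0$ and $A=(\Lb\xi+\xi_3)/(w+1)$, which gives
(\ref{G1}). The unknown function $\xi_3$ is that of Luke \cite{luke}. It will
drop out of every bound.

The kernels $G_k$ are positive and smooth, so they are scalar products of
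smooth vector-valued functions. This justifies differentiation under the sums.

\subsection{Partial waves}

Write $v=(\cosh\eta,\,\vec n\sinh\eta)$, $c=\cosh\frac\eta2$,
$s=\sinh\frac\eta2$, and likewise for $v'$. Put $z=\vec n\cdot\vec n'$. The
projectors on the $\frac12^+$ and $\frac32^+$ waves are
\[
\Pi_S=(\vec\sigma\cdot\vec n')(\vec\sigma\cdot\vec n),\qquad
\Pi_T=3z-\Pi_S ,
\]
and $\bar U'U=c'c-s's\,\Pi_S$, $\bar U'\gamma^0U=c'c+s's\,\Pi_S$. In the
normalization of Isgur and Wise \cite{bj},
\begin{equation}
G_k=\sum_n\eps_n^k\Big[c'c\;\xi^{(n)*}\xi^{(n)}
+4s's\;\tau^{(n)*}_{1/2}\tau^{(n)}_{1/2}\,\Pi_S
+4s's\,c'^2c^2\;\tau^{(n)*}_{3/2}\tau^{(n)}_{3/2}\,\Pi_T\Big]+\dots
\label{pw}
\end{equation}
In each product the arguments are $\cosh\eta'$ and $\cosh\eta$, and each tower
has its own energies. The $\xi^{(n)}$ with $n\ge1$ belong to the excited
$\frac12^-$ states and vanish at $w=1$. The omitted terms have orbital angular
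momentum at least 2.

I shall use the zero-recoil sums
\[
S_k=\sum_n\eps_n^k|\tau^{(n)}_{1/2}(1)|^2,\quad
T_k=\sum_n\eps_n^k|\tau^{(n)}_{3/2}(1)|^2,\quad
R_k=\sum_{n\ge1}\eps_n^k|\xi^{(n)\prime}(1)|^2 .
\]
The terms of first order in $\eta'$ in (\ref{G0}) and (\ref{pw}) give the
relations \cite{lor1}
\begin{equation}
\sum_n\tau^{(n)*}_{3/2}(1)\tau^{(n)}_{3/2}(w)=-\frac{\xi'}3,\qquad
\sum_n\tau^{(n)*}_{1/2}(1)\tau^{(n)}_{1/2}(w)=-\frac{w+1}6\,\xi'-\frac\xi4 .
\label{mixed}
\end{equation}
The known unweighted sums are \cite{bj,ur,lor2}
\begin{equation}
S_0=\frac{\rho^2}3-\frac14,\qquad T_0=\frac{\rho^2}3,\qquad
R_0=\frac{5\sigma^2-4\rho^2-3\rho^4}3 .
\label{zero}
\end{equation}
Their positivity is (\ref{known}).

\subsection{Lorentz decomposition}\label{sec:lor}

I also need the following result of \cite{lorentz}, eqs.~(49) and (51) there.
If (\ref{G0}) holds, there is a random variable $Y\ge0$ such that
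\begin{equation}
\xi(w)=\E\,\varphi_Y(w),\qquad
\varphi_y(\cosh\eta)=\frac1{2sc^3}\int_0^\eta\cosh\frac t2\,\cos(t\sqrt y)\,dt ,
\label{rep}
\end{equation}
where $\E$ denotes the mean. The function $\varphi_y$ is the Isgur-Wise
function of the principal series representations of the Lorentz group with
labels $(\frac12,\pm\sqrt y)$, joined by parity. In this representation each
$j^P$ occurs at most once. The first two derivatives of (\ref{rep}) give
\begin{equation}
\bar y\equiv\E\,Y=3\rho^2-\tfrac94,\qquad \mathrm{Var}\,Y=9R_0 .
\label{mom}
\end{equation}
Eq.~(\ref{rep}) implies $\xi\le\varphi_0=(2/(w+1))^{3/2}$. It implies no better
upper bound even when $\rho^2$ is known, because a small weight at very large
$y$ can carry all of $\bar y$. What is missing is an upper bound on $R_0$.

\section{Analytical and Numerical Results}

\subsection{The curvature}\label{sec:curv}

The new sum rule is
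\begin{equation}
\sum_{n\ge1}\eps_n|\xi^{(n)\prime}(1)|^2
+2\sum_n\eps_n|\tau^{(n)}_{3/2}(1)|^2=\frac23\,\Lb\,\rho^2 .
\label{new}
\end{equation}

To prove it take $\eta'=\eta$ and put $e=\cosh\eta-1$. Then
\[
w-1=e(2+e)(1-z),\qquad V^0-1=\frac{e(2+e)z-e^2}{w+1},
\]
and, with $A=(\Lb\xi+\xi_3)/(w+1)$ as before, (\ref{G1}) reads
\begin{equation}
G_1=A(w)\left[e(2+e)z-e^2\right]\left[1+\frac e2(1-\Pi_S)\right]
-e\,\xi_3(w)\,\Pi_S .
\label{G1e}
\end{equation}
At order $e$, comparison with (\ref{pw}) returns the known relations
\cite{vol,ur,jlor}
\begin{equation}
6T_1=\Lb+\xi_3(1),\qquad 6S_1=\Lb-2\xi_3(1).
\label{first}
\end{equation}

Now average over $\vec n$ and $\vec n'$. In (\ref{pw}) only the $\frac12^-$
states survive, and they give $e^2R_1+O(e^3)$. In (\ref{G1e}) one may replace
$\Pi_S$ by $z$. For a smooth function $h$, the average of $z\,h(w)$ is
$-\frac23e\,h'(1)+O(e^2)$. Therefore
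\[
R_1=-\tfrac43A'(1)-A(1)-\tfrac13A(1)+\tfrac23\xi_3'(1).
\]
Since $A(1)+A'(1)=\frac14[\Lb+\xi_3(1)]+\frac12[\xi_3'(1)-\Lb\rho^2]$, the
unknown slope $\xi_3'(1)$ cancels:
\[
R_1=\tfrac23\Lb\rho^2-\tfrac13\left[\Lb+\xi_3(1)\right].
\]
By (\ref{first}) the last term is $2T_1$, and (\ref{new}) follows.

Let $\eps_T$ and $\eps_R>0$ be any numbers with $T_1\ge\eps_TT_0$ and
$R_1\ge\eps_RR_0$. The lowest excitation energies of the two channels always
qualify, and so do the mean energies $T_1/T_0$ and $R_1/R_0$. From (\ref{new})
and (\ref{zero}), $\eps_RR_0\le\frac23\rho^2(\Lb-\eps_T)$. This is the main
result:
\begin{equation}
\boxed{\;\frac{\rho^2}5\left(4+3\rho^2\right)\le\sigma^2\le
\frac{\rho^2}5\left(4+3\rho^2+2\kappa\right),\qquad
\kappa=\frac{\Lb-\eps_T}{\eps_R}\;}
\label{main}
\end{equation}
If the mean energies are used, the upper bound is an equality.

The sum rule also says something about the lower bound. By (\ref{first}) it can
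be written $R_1=\frac23\Lb(\rho^2-\frac34)+S_1$. As $R_0=0$ implies $R_1=0$,
the lower bound is strict whenever $\rho^2>\frac34$. The pure functions
$\xi=\varphi_y$ with $y>0$, which obey all the sum rules of \cite{lorentz},
are thus excluded.

The same computation applies to $\Lambda_b\to\Lambda_c$, whose cloud has spin
zero and energy $\Lb_\Lambda>0$. Here $G_0=\xi_\Lambda$ and
$G_1=A\,[e(2+e)z-e^2]$, with $A=\Lb_\Lambda\xi_\Lambda/(w+1)$. The angular
averages give
\[
R_0=\tfrac53\sigma_\Lambda^2-\rho_\Lambda^2-\rho_\Lambda^4,\qquad
R_1=-\tfrac43A'(1)-A(1)=\tfrac23\Lb_\Lambda\left(\rho^2_\Lambda-\tfrac14\right).
\]
With $\eps_R$ now referring to the baryon, one obtains
\begin{equation}
\rho^2_\Lambda\ge\frac14,\qquad
\sigma^2_\Lambda\le\frac35\rho^2_\Lambda(1+\rho^2_\Lambda)
+\frac{2\Lb_\Lambda}{5\eps_R}\left(\rho^2_\Lambda-\frac14\right).
\label{baryon}
\end{equation}
The first inequality uses only $\eps_n\ge0$. The earlier results were
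$\rho^2_\Lambda\ge0$ and
$\sigma^2_\Lambda\ge\frac35\rho^2_\Lambda(1+\rho^2_\Lambda)$ \cite{bar}.

\subsection{Form factors at finite recoil}\label{sec:bands}

Let $W_j(w)=\sum_n|\tau^{(n)}_j(w)|^2$ be the total strength of a $P$-wave
tower. Define functions $f_y$ and $g_y$, equal to 1 at $w=1$, by
\begin{equation}
\frac y9\,f_y=-\frac{w+1}6\,\varphi_y'-\frac{\varphi_y}4,\qquad
\frac{y+9/4}9\,g_y=-\frac{\varphi_y'}3 .
\label{fg}
\end{equation}
They are elementary and are listed in the Appendix. For $\rho^2>\frac34$ put
\[
y_1=\bar y+\frac{6\kappa\rho^2}{\bar y},\qquad y_2=\bar y+2\kappa,\qquad
[h]=\Big(1-\frac{\bar y}{y_1}\Big)h_0+\frac{\bar y}{y_1}\,h_{y_1}.
\]
Suppose that $w=\cosh\eta\le5$, $\eta\sqrt{\bar y}\le\pi/2$ and
$\eta\sqrt{y_1}\le\pi$. Then
\begin{align}
\varphi_{\bar y}&\le\xi\le[\varphi], \label{b1}\\
\tfrac19\bar y\,f_{y_1}^2&\le W_{1/2}\le\tfrac19\bar y\,f_{\bar y}^2,
\label{b2}\\
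\tfrac13\rho^2g_{y_2}^2&\le W_{3/2}\le\tfrac19\bar y\,g_{\bar y}^2
+\tfrac14[g^2]. \label{b3}
\end{align}

For the proof, note that $W_j$ is a projection of $G_0$ and hence is linear in
$\xi$. For $\xi=\varphi_y$ each tower has a single member, which is determined
by (\ref{mixed}). Averaging over $Y$,
\begin{equation}
W_{1/2}=\tfrac19\,\E\,(Yf_Y^2),\qquad
W_{3/2}=\tfrac19\,\E\left((Y+\tfrac94)\,g_Y^2\right).
\label{W}
\end{equation}
By (\ref{mom}) and (\ref{main}), $\mathrm{Var}\,Y\le6\kappa\rho^2$. Let $\E_1$
and $\E_2$ denote means with the normalized extra weights $Y/\bar y$ and
$(Y+\frac94)/3\rho^2$. Then $\E_1Y\le y_1$ and $\E_2Y\le y_2\le y_1$.

The Appendix proves three moment inequalities of Markov-Krein type \cite{ks}.
In each of them $\mu$ is a positive measure on $[0,L]$.
\begin{itemize}
\item[(a)] If $h_y=\int\cos(t\sqrt y)\,d\mu(t)$ and $L\sqrt{y_*}\le\pi$, then
the mean of $h_Y$ is at least $h_{y_*}$ for every distribution of $Y\ge0$ with
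mean at most $y_*$.
\item[(b)] For the same $h$, and $L\sqrt{y_1}\le2\pi$, one has
$\E\,h_Y\le[h]$.
\item[(c)] If $h_y=\int\sin(t\sqrt y)\,d\mu(t)$ and $L\sqrt{\bar y}\le\pi/2$,
then $\E\,h_Y^2\le h_{\bar y}^2$.
\end{itemize}
It also shows that $\varphi_y$, $f_y$, $g_y$ have the form in (a), and
$\sqrt y f_y$, $\sqrt y g_y$ the form in (c), all with $L=\eta$. Consequently
$g_y^2$ has the form in (a) with $L=2\eta$, and $f_y,g_y\ge0$ for $y\le y_1$.

Eq.~(\ref{b1}) is now (a) and (b) applied to (\ref{rep}). The lower bounds in
(\ref{b2}) and (\ref{b3}) follow from (a) and
\[
W_{1/2}=\tfrac19\bar y\,\E_1f_Y^2\ge\tfrac19\bar y\,(\E_1f_Y)^2,\qquad
W_{3/2}=\tfrac13\rho^2\,\E_2g_Y^2\ge\tfrac13\rho^2(\E_2g_Y)^2 .
\]
The upper bounds follow from (\ref{W}), by applying (c) to $\E(Yf_Y^2)$ and
$\E(Yg_Y^2)$, and (b) to $\E\,g_Y^2$.

Individual multiplets are bounded as well. Let $W_\mp$ be the two limits on
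$W_j(w)$, and let a multiplet carry the fraction $\beta=|\tau_j(1)|^2/W_j(1)$
of the zero-recoil strength. Then
\begin{equation}
\sqrt{\beta W_-}-\sqrt{(1-\beta)(W_+-W_-)}\le|\tau_j(w)|\le\sqrt{W_+}.
\label{single}
\end{equation}
Indeed, regard $\tau_j^{(n)}(w)$ as a vector with index $n$. By (\ref{mixed})
and (a), its component along $\tau_j^{(n)}(1)$ is at least $\sqrt{W_-}$. The
orthogonal remainder therefore has squared norm at most $W_+-W_-$, and the
Cauchy-Schwarz inequality gives (\ref{single}).

\subsection{Higher derivatives and the pole form}\label{sec:all}

Suppose now that all excited states have $\eps_n\ge\Delta>0$. Put
$r=\Lb/\Delta$ and $\delta=\frac14+\frac r2-\rho^2$, so that Voloshin's bound
is $\delta\ge0$. It extends in three ways.
\begin{itemize}
\item[(i)] Every derivative of $\xi$ at $w=1$ is bounded in terms of $r$ alone.
\item[(ii)] The function $\xi$ is analytic in the disc
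$|w-1|<2-2\Lb^2/(\Lb+\Delta)^2$.
\item[(iii)] With $\xi_P=(2/(w+1))^{r+1/2}$, one has for all $w\ge1$
\begin{equation}
|\xi(w)-\xi_P(w)|\le\sqrt\delta\,\left(1-\xi_P(w)\right).
\label{stab}
\end{equation}
\end{itemize}

Take $v'$ and $v$ along one axis, with signed rapidities $a$ and $b$ and spin
projection $+\frac12$. Then $\bar U'U=\cosh\frac{a-b}2$ and
$\bar U'\gamma^0U=V^0\bar U'U=\cosh\frac{a+b}2$, so $\xi_3$ disappears from
(\ref{G1}). Put $F(a)=\cosh\frac a2\;\xi(\cosh a)$. The kernel
\begin{equation}
N(a,b)=2r\sinh\frac a2\sinh\frac b2\;\xi(\cosh(a-b))-F(a-b)+F(a)F(b)
\label{N}
\end{equation}
equals the sum of $(\eps_n/\Delta-1)\langle v'|n\rangle\langle n|v\rangle$
over excited states. It is therefore positive semidefinite, and this condition
involves only $\xi$ and $r$.

For (i), use $\partial_a^n\partial_b^nN(0,0)\ge0$. The $n$-th derivative of
$\xi$ enters only through $F(a-b)$. Thus $(2n-1)!!\,(-1)^nd^n\xi/dw^n$ is at
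most a polynomial in $r$ and the lower derivatives. It is also non-negative
\cite{lor1}, and induction on $n$ proves (i). The case $n=1$ is
$\partial_a\partial_bN(0,0)=\delta\ge0$.

Statement (ii) is proved in the Appendix. The left end of the disc,
$w=2\Lb^2/m^2-1$ with $m=\Lb+\Delta$, is where a loop with an unconfined light
quark of mass $m$ has its anomalous threshold.

For (iii), the Cauchy-Schwarz inequality gives
$|\partial_aN(0,b)|^2\le\delta\,N(b,b)$. Since $|F|\le1$, this implies
\[
\left|F'(b)+r\tanh\frac b2\,F(b)\right|\le\sqrt{2r\delta}\,\sinh\frac b2,
\qquad b\ge0 .
\]
Multiply by $\cosh^{2r}\frac b2$ and integrate from $0$ to $\eta$:
\[
|c^{2r}F(\eta)-1|\le\frac{2\sqrt{2r\delta}}{2r+1}\,(c^{2r+1}-1).
\]
Dividing by $c^{2r+1}$ and using $2\sqrt{2r}\le2r+1$ gives (\ref{stab}).

If $\delta=0$, all the zero-recoil $P$-wave strength lies at $\eps=\Delta$.
One can then choose the basis so that one multiplet of each $j$ carries it.
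Eqs.~(\ref{stab}) and (\ref{mixed}) fix all three functions, up to phases:
\begin{equation}
\xi=\Big(\frac2{w+1}\Big)^{2\rho^2},\qquad
\tau_{1/2}=\sqrt{\frac{\rho^2}3-\frac14}\;\,\xi,\qquad
\tau_{3/2}=\sqrt{\frac{\rho^2}3}\;\frac2{w+1}\,\xi .
\label{pole}
\end{equation}
This form of $\xi$ is a common ansatz, known to be compatible with (\ref{rep})
\cite{lorentz}. It had been derived from sum rules for $\rho^2=\frac34$
\cite{bps}.

\subsection{A solvable model}

The algebra $so(3,2)$ consists of the Lorentz generators and a four-vector
$L^\mu$. It has unitary lowest-weight representations with lowest spin
$\frac12$ for every $r\ge1$, and with lowest spin 0 for every $r\ge\frac12$
\cite{evans}. In them $L^0=r+l$ with $l=0,1,2,\dots$, the relative parity is
$(-1)^l$, and a boost generator changes $l$ by $\pm1$. The use of such
representations for form factors goes back to Barut and Kleinert \cite{bk}.

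Take the spin-$\frac12$ representation as the space of clouds, with momentum
$P^\mu=\Delta L^\mu$ and $\Lb=r\Delta$. The matrix element
$\langle v'|P^\mu|v\rangle$ is covariant, and
$v\cdot P|v\rangle=\Lb|v\rangle$. These are the properties used in
Section~\ref{sec:sr}, so (\ref{G0}) and (\ref{G1}) hold exactly.

The $\tau_j^{(n)}(1)$ are matrix elements of one boost generator and vanish
unless $l=1$. Hence $\delta=0$, the form factors are (\ref{pole}), and
$\rho^2=\frac14+\frac r2$ takes every value $\ge\frac34$. The radial slopes
involve two boost generators and vanish unless $l=2$. So $\eps_T=\Delta$,
$\eps_R=2\Delta$ and $\kappa=\rho^2-\frac34$.

The upper limit in (\ref{main}) is then $\rho^4+\frac12\rho^2$, which is
exactly the curvature of (\ref{pole}). The coefficient of $\kappa$ therefore
cannot be lowered for any $\rho^2>\frac34$. This also checks (\ref{new}),
which was not used to obtain (\ref{pole}). In the same way the spin-0
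representations give $\rho_\Lambda^2=r/2$, so the constant $\frac14$ in
(\ref{baryon}) is optimal.

\subsection{Numerical results}

As an illustration take $\Lb\le0.7$ GeV, $\eps_T=0.4$ GeV and $\eps_R=0.6$
GeV, so that $\kappa\le\frac12$. The last two values are the approximate
splittings of the first resonances. Using them assumes that the non-resonant
continuum does not pull the mean energies below these values.

For $\rho^2=1$, eq.~(\ref{main}) gives
\begin{equation}
1.4\le\sigma^2\le1.6,\qquad
\sum_{n\ge1}|\xi^{(n)\prime}(1)|^2\le\tfrac13 .
\end{equation}
Here $\bar y=0.75$, $y_1=4.75$ and $y_2=1.75$. The conditions of
Section~\ref{sec:bands} hold up to $w=2.2$, beyond the semi-leptonic region.
The limits (\ref{b1})--(\ref{b3}) are evaluated in Table~\ref{tab}.

\begin{table}[ht]
\begin{center}
\caption{Allowed ranges for $\rho^2=1$ and $\kappa=1/2$, rounded outwards.
The column $\varphi_0$ is the upper limit on $\xi$ from (\ref{rep}) alone.}
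\label{tab}
\vspace{0.2cm}
\begin{tabular}{|c|c|c|c|c|}
\hline
$w$ & $\xi$ & $\varphi_0$ & $\sqrt{W_{1/2}}$ & $\sqrt{W_{3/2}}$\\
\hline\hline
1.0 & 1 & 1 & $1/\sqrt{12}$ & $1/\sqrt3$\\
1.1 & 0.906--0.908 & 0.930 & 0.251--0.273 & 0.493--0.504\\
1.3 & 0.753--0.760 & 0.811 & 0.191--0.244 & 0.366--0.392\\
1.5 & 0.633--0.648 & 0.716 & 0.146--0.220 & 0.277--0.313\\
\hline
\end{tabular}
\end{center}
\end{table}

The Bakamjian-Thomas quark model has $\rho^2=1.023$ and $\sigma^2=1.581$
\cite{radial}, inside the corresponding range $1.44\le\sigma^2\le1.66$. The
same paper estimates $R_0\simeq0.63$ at $\rho^2=1.19$ by identifying $\xi$ with
a finite-mass form factor. At that slope the present inputs allow only
$R_0\le0.40$.

The three parameter sets of \cite{cqm} give
$(\rho^2,\tau_{3/2}(1))=(0.72,0.48)$, $(0.87,0.56)$ and $(1.14,0.67)$. Each is
in mild conflict already with (\ref{zero}): the first has $\rho^2<\frac34$, and
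the others have $\tau_{3/2}(1)^2>\rho^2/3$. The functions (\ref{pole}) are a
one-parameter replacement consistent with (\ref{G0}) and (\ref{G1}). At
$\rho^2=1$ they give $\tau_{1/2}(1)=0.29$ and $\tau_{3/2}(1)=0.58$, near the
lattice values $0.30(3)$ and $0.53(2)$ \cite{lat}.

\section{Conclusions}

The energy-weighted sum rule with two recoiling states supplies the upper
bounds that the Bjorken-Uraltsev family lacks. The slope and one ratio of
energies confine the curvature, the function $\xi$ and both $P$-wave strengths
to explicit intervals. A gap in the spectrum bounds all higher derivatives.

I have shown that (\ref{main}) is attained for $\kappa=\rho^2-\frac34$. I do
not claim that it is optimal for other $\kappa$, or that the finite-recoil
bands are optimal. A precise comparison with data would need the $1/m_Q$ and
hard gluon corrections. The latter are known for the older sum rules
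\cite{pert}, and remain to be computed for (\ref{new}).

\section*{Appendix}

\paragraph{The functions $\varphi_y$, $f_y$, $g_y$.}
With $x=\sqrt y$, eqs.~(\ref{rep}) and (\ref{fg}) give
\[
\varphi_y=\frac{s\cos x\eta+2xc\sin x\eta}{(4y+1)\,sc^3},\quad
f_y=\frac{3\,(c\sin x\eta-2xs\cos x\eta)}{2x(4y+1)\,s^3c},\quad
g_y=\frac{4yf_y+9\varphi_y}{(4y+9)\,c^2}.
\]
They have the representations
\[
xf_y=\frac3{4s^3c}\int_0^\eta\sinh\frac t2\,\sin xt\,dt,\qquad
g_y=\frac3{8s^3c^5}\int_0^\eta M(t)\cos xt\,dt ,
\]
where $M(t)=(w-\cosh t)\cosh\frac t2$. The first is an elementary integral.
For the second, integrate the identity
\[
\frac d{dw}\left(8s^3c^5\varphi_y'\right)=-\left(y+\tfrac94\right)2sc^3\varphi_y
\]
from $1$ to $w$ and insert (\ref{rep}).

As $\sin xt=x\int_0^t\cos xt'\,dt'$, the function $f_y$ is a positive
superposition of cosines. Moreover $M(\eta)=0$, and
$M'(t)=\frac12\sinh\frac t2\,(w-2-3\cosh t)\le0$ for $w\le5$. An integration
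by parts then shows that $xg_y$ is a positive superposition of sines.

\paragraph{The inequalities (a), (b), (c).}
The function $\cos\sqrt\zeta$ is convex and decreasing on $[0,\pi^2]$ and ends
at $-1$. Its tangent at any point of that interval therefore lies below it for
all $\zeta\ge0$, and has non-positive slope. Averaging the tangent at
$\zeta=t^2y_*$ proves (a) for each $t$.

For (b) put $j(\alpha)=\sin\alpha/\alpha=\int_0^1\cos\alpha t'\,dt'$. If
$t\sqrt{y_1}\le2\pi$, then (a) gives
$\E_1\,j(t\sqrt Y/2)\ge j(t\sqrt{y_1}/2)\ge0$. Hence
\[
\E\,(1-\cos t\sqrt Y)=\frac{t^2\bar y}2\,\E_1\,j^2(t\sqrt Y/2)
\ge\frac{\bar y}{y_1}\,(1-\cos t\sqrt{y_1}),
\]
and integration over $\mu$ gives (b).

For (c), statement (a) applied to $\cos2t\sqrt Y$ gives
$\E\sin^2t\sqrt Y\le\sin^2t\sqrt{\bar y}$. Minkowski's inequality then yields
$(\E\,h_Y^2)^{1/2}\le\int\sin(t\sqrt{\bar y})\,d\mu=h_{\bar y}$.

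\paragraph{Analyticity.}
By (\ref{G0}) and Bochner's theorem, $F(a)=\int e^{ika}dp(k)$ with $p$ an even
probability measure. Then $\xi(\cosh a)=\int e^{ika}dq(k)$, where $q$ is the
convolution of $p$ with $1/\cosh\pi k$. Smear (\ref{N}) with a complex
Gaussian whose Fourier transform is $\psi$, and write
$\|\psi\|^2=\int|\psi|^2dp$. Positivity becomes
\begin{equation}
\|\psi\|^2-\Big|\int\psi\,dp\Big|^2\le
\frac r2\int\left|\psi(k+\tfrac i2)-\psi(k-\tfrac i2)\right|^2dq(k).
\label{poin}
\end{equation}
This is a Poincar\'e inequality with an imaginary shift in place of the
derivative. The ordinary inequality is known to imply exponential tails, and
its saturation by a linear function characterizes the Gaussian \cite{poin}.
Statements (ii) and (iii) adapt those two ideas.

Let $\cos\theta_*=r/(1+r)$ with $0<\theta_*<\pi/2$. Take $0<\theta<\theta_*$
and $\psi=e^{\theta k-\lambda k^2}$ with $\lambda>0$. On the interval
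$0\le k\le\theta/\lambda$ one has $|\theta-2\lambda k|\le\theta$, and outside
it $\psi\le1$. The integrand on the right of (\ref{poin}) is therefore
\[
4e^{\lambda/2}\psi^2\sin^2\left(\tfrac\theta2-\lambda k\right)
\le4e^{\lambda/2}\left(\psi^2\sin^2\tfrac\theta2+1\right).
\]
On the same interval $\psi^2(k+t)\le\psi^2(k)\,e^{2(\theta-2\lambda k)t}$. To
its left and right, $\psi^2(k+t)\le e^{\pm2\theta t}$ respectively. Since
$\int e^{2\alpha t}dt/\cosh\pi t=1/\cos\alpha$, it follows that
$\int\psi^2dq\le(\|\psi\|^2+1)/\cos\theta$. Finally
$\int\psi\,dp\le e^{\theta K}+p(k>K)^{1/2}\|\psi\|$ for any $K$. Thus
\[
\|\psi\|^2\le2e^{2\theta K}+2p(k>K)\,\|\psi\|^2
+re^{\lambda/2}\left[\frac{1-\cos\theta}{\cos\theta}\,(\|\psi\|^2+1)+2\right].
\]
Because $r(1-\cos\theta)<\cos\theta$, the total coefficient of $\|\psi\|^2$ on
the right is less than 1 for large $K$ and small $\lambda$. So $\|\psi\|$
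stays bounded as $\lambda\to0$, and $\int e^{2\theta k}dp<\infty$ by monotone
convergence.

Hence $F(a)$, and with it $\xi(\cosh a)$, is even and analytic for
$|\mathrm{Im}\,a|<2\theta_*$. Since
$|\cosh a-1|=\cosh(\mathrm{Re}\,a)-\cos(\mathrm{Im}\,a)$, the image of this
strip contains the disc $|w-1|<2\sin^2\theta_*$. This is (ii).

\begin{thebibliography}{99}

\bibitem{cqm} A. Deandrea, \emph{A Constituent Quark-Meson Model for Heavy
Meson Decays}, CPT-98/P.3695 (1998); A. Deandrea, N. Di Bartolomeo, R. Gatto,
G. Nardulli and A.D. Polosa, Phys. Rev. D {\bf 58}, 034004 (1998).

\bibitem{bj} J.D. Bjorken, SLAC-PUB-5278 (1990); N. Isgur and M.B. Wise,
Phys. Rev. D {\bf 43}, 819 (1991).

\bibitem{ur} N. Uraltsev, Phys. Lett. B {\bf 501}, 86 (2001).

\bibitem{lor1} A. Le Yaouanc, L. Oliver and J.-C. Raynal, hep-ph/0210233 and
hep-ph/0210231.

\bibitem{lor2} A. Le Yaouanc, L. Oliver and J.-C. Raynal, hep-ph/0307197.

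\bibitem{lorentz} A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:1407.1001.

\bibitem{radial} D. Be\v{c}irevi\'c, A. Le Yaouanc, L. Oliver and
J.-C. Raynal, arXiv:1705.05667.

\bibitem{cln} I. Caprini, L. Lellouch and M. Neubert, Nucl. Phys. B
{\bf 530}, 153 (1998).

\bibitem{flw} A.F. Falk, M. Luke and M.B. Wise, hep-ph/9211222.

\bibitem{vol} M.B. Voloshin, Phys. Rev. D {\bf 46}, 3062 (1992).

\bibitem{jlor} F. Jugeau, A. Le Yaouanc, L. Oliver and J.-C. Raynal,
hep-ph/0407176.

\bibitem{luke} M.E. Luke, Phys. Lett. B {\bf 252}, 447 (1990).

\bibitem{bar} N. Isgur, M.B. Wise and M. Youssefmir, Phys. Lett. B {\bf 254},
215 (1991); A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:0808.2983.

\bibitem{ks} S. Karlin and W.J. Studden, \emph{Tchebycheff Systems},
Interscience, New York, 1966.

\bibitem{bps} F. Jugeau, A. Le Yaouanc, L. Oliver and J.-C. Raynal,
hep-ph/0604059.

\bibitem{evans} N.T. Evans, J. Math. Phys. {\bf 8}, 170 (1967);
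P.A.M. Dirac, J. Math. Phys. {\bf 4}, 901 (1963).

\bibitem{bk} A.O. Barut and H. Kleinert, Phys. Rev. {\bf 156}, 1546 (1967).

\bibitem{lat} B. Blossier, M. Wagner and O. P\`ene, JHEP {\bf 06}, 022 (2009).

\bibitem{pert} C.G. Boyd, Z. Ligeti, I.Z. Rothstein and M.B. Wise,
hep-ph/9610518; M.P. Dorsten, hep-ph/0310025.

\bibitem{poin} M. Gromov and V.D. Milman, Amer. J. Math. {\bf 105}, 843
(1983); A.A. Borovkov and S.A. Utev, Theory Probab. Appl. {\bf 28}, 219
(1984).

\end{thebibliography}
\end{document}
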